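\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ab}{\boldsymbol{a}}
\newcommand{\hb}{\boldsymbol{h}}
\newcommand{\Hb}{\boldsymbol{H}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\Zb}{\boldsymbol{Z}}

\begin{document}
\title{Upper bounds for binary linear covering codes\\ with an exponentially small error term}
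\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let $\ell_2(r,R)$ be the least length of a binary linear code of codimension $r$ and covering radius $R$. For every $R\ge2$ we prove that there is $c=c(R)>0$ such that, for all sufficiently large $r$,
\[
(R!\,2^r)^{1/R}-R\le\ell_2(r,R)\le(R!\,2^r)^{1/R}\,(1+2^{-cr}).
\]
Thus the shortest codes have covering density $1+n^{-\Theta(1)}$, where $n$ is the length. The leading term was found recently; the best relative error known to us was $O((\log r/r)^{1/12})$, for $R=2$. The codes come from a $q^m$-concatenating construction. Its starting matrices are built over $\F_q$, miss a fraction $O(1/q)$ of the syndromes, and have only $O(\log q)$ binary rows.

\section{Introduction, notations, and background}
\subsection{The length function and covering density}
We write $\#S$ for the size of a set $S$, $[k]\triangleq\{1,\ldots,k\}$, and $tr$ for transposition. The product of two spaces of polynomials is the span of the products of their elements.

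An $[n,n-r]_2R$ code is a binary linear code of length $n$, codimension $r$, and covering radius $R$. The last condition means that $R$ is the least integer for which the sums of at most $R$ columns of a parity check matrix exhaust $\F_2^r$.

\begin{definition}
The \emph{length function} $\ell_2(r,R)$ is the least $n$ for which an $[n,n-r]_2R$ code exists. The \emph{covering density} of such a code is $\mu\triangleq2^{-r}\sum_{i=0}^R\binom ni$.
\end{definition}

Counting the sums of columns gives the sphere-covering bound
\begin{equation}\label{eq:sphere}
1\le\mu\le2^{-r}\binom{n+R}{R}\le\frac{(n+R)^R}{R!\,2^r}.
\end{equation}
In geometric terms, $\ell_2(r,R)$ is the least size of an $(R-1)$-saturating set in $\mathrm{PG}(r-1,2)$. See \cite{CHLL} for background. Green \cite[Problem 40]{Green} asked about the constant $f(R)$, the limit inferior of the least density of a linear code of covering radius $R$ as the length grows.

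We use the Schwartz--Zippel lemma \cite{Schwartz}: a nonzero polynomial of degree $k$ over $\F_q$ vanishes at a uniformly random point with probability at most $k/q$.

\subsection{The content of this paper}
Section \ref{sec:main} states the new bounds and compares them with earlier ones. Section \ref{sec:QM} reduces them to the existence of starting matrices that cover almost all syndromes. Sections \ref{sec:cores} and \ref{sec:nodes} prepare the ingredients of these matrices, and Section \ref{sec:start} assembles them.

\section{The main results}\label{sec:main}
Davydov, Marcugini, and Pambianco \cite[Theorem 2.1]{DMP} obtained the following families, for large $r$:
\begin{align*}
&R=2,~r\equiv0\ (\mathrm{mod}\ 2),&&n=26\cdot2^{r/2-4}-1,&&\mu\approx1.3203;\\
&R=3,~r\equiv2\ (\mathrm{mod}\ 3),&&n=819\cdot2^{(r-26)/3}-1,&&\mu\approx1.3643;\\
&R=4,~r\equiv0\ (\mathrm{mod}\ 4),&&n=2943\cdot2^{r/4-10}-1,&&\mu\approx2.8428.
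\end{align*}
The first two densities were lowered to $1.27002$ and $1.35935$ in \cite{Wu,DMPW}. Kohlmeyer and Kruer \cite{KK} then proved $f(2)=1$, and the preprint \cite{AOC} proved $f(R)=1$ for every $R$. (We rely on the accounts of these two works in \cite{LLL,Liu}.)

These results settle the leading term and leave open the size of the error. For $R=2$, a result of Li, Li, and Luo \cite[Proposition 3.1]{LLL} gives
\begin{equation}\label{eq:known}
\ell_2(r,2)=2^{(r+1)/2}\bigl(1+O((\log r/r)^{1/12})\bigr).
\end{equation}
For general $R$, the construction presented in \cite[Section 4]{Liu} bounds the uncovered fraction of syndromes by $1/(q-1)$, with codimension larger than $q^R$. So these estimates save at most a power of $\log n$. We save a power of $n$, for every radius and every large codimension.

\begin{theorem}\label{th:main}
For every $R\ge2$ there is $c=c(R)>0$ such that, for all sufficiently large $r$,
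\[
(R!\,2^r)^{1/R}-R\le\ell_2(r,R)\le(R!\,2^r)^{1/R}\,(1+2^{-cr}).
\]
\end{theorem}

For the density, this rate of convergence is optimal up to the value of the exponent.

\begin{corollary}\label{cor:density}
For every $R\ge2$ there is $c'=c'(R)>0$ such that, for all sufficiently large $r$, an $[n,n-r]_2R$ code with $n=\ell_2(r,R)$ satisfies
\[
1+n^{-R}\le\mu\le1+n^{-c'}.
\]
\end{corollary}

Both statements follow from the next theorem, whose proof takes most of the paper.

\begin{theorem}\label{th:start}
Let $R\ge2$, and let $s\ge s_0(R)$ be an integer. There is a positive integer $A=A(R,s)$ with the following property. For every $m\ge s$ there is a binary $r_0\times n_0$ matrix with
\[
r_0=s+RAm,\qquad n_0=(R!\,2^{r_0})^{1/R}\bigl(1+O(2^{-m})\bigr),
\]
such that all but $O(2^{r_0-m})$ vectors of $\F_2^{r_0}$ are sums of $R$ columns in distinct positions. The implied constants depend only on $R$ and $s$.
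\end{theorem}

The constant $c(R)$ given by our proof is very small, and we do not compute it. We claim no improvement of the tables for $r\le64$ in \cite{DMP,DMPW}.

\section{A $q^m$-concatenating construction for almost covering starting matrices}\label{sec:QM}
We use Davydov's construction \cite{Dav90}, see also \cite[Section 3.2]{DMP}, with extra columns for the syndromes missed by the starting matrix. Exceptional sets are handled in a similar way in \cite[Lemma 2.3]{LLL} and \cite[Theorem 1.3]{Liu}.

\begin{theorem}\label{th:QM}
\emph{\textbf{Construction QM.}} Let $\Hb_0=[\hb_1\ldots\hb_{n_0}]$ be a binary $r_0\times n_0$ matrix. Let $\Pi$ be the set of vectors that are not sums of $R$ of its columns in distinct positions. Suppose that integers $k\ge0$, $M\ge1$ satisfy
\[
\#\Pi\le2^{Rk},\qquad 2^M\ge n_0,\qquad M\ge(R-1)k.
\]
Then there is a binary linear code of codimension $r_0+RM$, length at most $2^M(n_0+R2^k)$, and covering radius at most $R$.
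\end{theorem}

\begin{proof}
Choose distinct indicators $\beta_i\in\F_{2^M}$ and take the columns
\[
(\hb_i,\xi,\beta_i\xi,\ldots,\beta_i^{R-1}\xi)^{tr},\qquad i\in[n_0],~\xi\in\F_{2^M}.
\]
A Vandermonde system shows that every $(\pi,u)$ with $\pi\notin\Pi$ and $u\in\F_2^{RM}$ is a sum of $R$ of them. Next write $\F_2^{RM}=U_1\oplus\cdots\oplus U_R$, where $\dim U_1=M-(R-1)k$ and $\dim U_i=M+k$ for $i\ge2$. Adjoin the $R$ sets of columns $\Pi\times U_1$, $\{0\}\times U_2,\ldots,\{0\}\times U_R$. Each has size at most $2^{M+k}$, and their sum is $\Pi\times\F_2^{RM}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Theorem \ref{th:start}]
The lower bound follows from \eqref{eq:sphere}. For the upper bound, take $s\equiv r\pmod R$ with $s_0\le s<s_0+R$. Let $m$ be the largest integer with $r_0=s+RAm\le r/(R+1)$, and put $M=(r-r_0)/R\ge r_0$. For the matrix of Theorem \ref{th:start} we can take $k=(r_0-m)/R+O(1)$. If $r$ is large, Theorem \ref{th:QM} applies and gives a code of codimension $r$ and length at most
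\[
(R!\,2^r)^{1/R}\bigl(1+O(2^{-m/R})\bigr).
\]
By \eqref{eq:sphere} for radius $R-1$, its covering radius is exactly $R$. Finally, $m=r/(R(R+1)A)-O(1)$, and only $R$ values of $s$ are used.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The upper bound follows from Theorem \ref{th:main} and \eqref{eq:sphere}. By the theorem of van Lint and Tiet\"av\"ainen \cite[Chapter 6]{MWS}, no perfect binary code has radius $R\ge2$ and length $n>\max\{23,2R+1\}$. Hence $\mu\ge1+2^{-r}$, while $2^r\le n^R$ for large $r$.
\end{proof}

The plan for Theorem \ref{th:start} is as follows. The columns come in blocks, and the block with index $p$ is built from a subspace $V_p$ of a space $W$ of polynomials. For almost any $R$ blocks, the sum of their subspaces is the hyperplane of polynomials vanishing at one point. Some coordinates of this point can be read from a syndrome directly. The polynomials of $W$ are affine in the other coordinates $t$, so these are found by solving a linear system. Together with a label, the point determines the unordered set of blocks to be used.

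This extends the device of covering $\F_q^2$ by the lines through the origin, used in \cite{AOC,LLL,Liu,Nilsson}. The random linear maps of Section \ref{sec:start} are also borrowed from that approach, see \cite[Lemma 4.3]{Liu}. There, each element of an auxiliary group of growing order needs its own plane. Here the dimension of $W$ does not depend on $q$.

\section{Cores and their affine subspaces}\label{sec:cores}
From now on $R$ and $s$ are fixed and $q=2^m$. Implied constants, and quantities called bounded, depend only on $R$ and $s$. All fields have characteristic 2.

\subsection{Types, profiles, and cores}
Put $\theta\triangleq(R!\,2^s)^{1/R}$, $K\triangleq\lceil\theta\rceil$, and $\gamma\triangleq\theta-K+1\in(0,1]$. A \emph{type} is an element $x\in[K]$. A \emph{profile} is a vector $e=(e_1,\ldots,e_K)$ of nonnegative integers with sum $R$; it records the multiplicities in a list of $R$ types. Let $E$ be the set of profiles, and put $E(x)\triangleq\{e:e_x\ge1\}$.

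Let $E_1$ consist of the profiles with all $e_x\le1$, and let $E_2\triangleq E\setminus E_1$. The \emph{leading type} of $e\in E_1$ is the least $x$ with $e_x=1$. The number $\#E_2=\binom{K+R-1}R-\binom KR$ is a polynomial in $K$ of degree $R-1$. So we can choose $s_0(R)$ such that, for $s\ge s_0(R)$,
\[
K\ge R+1,\qquad \#E_2\le2^s.
\]
Then $\#E_1\ge3$ and $\#E_2\ge3$. We introduce the notations
\[
\Omega\triangleq[R]^E,\quad \nu\triangleq\#\Omega,\quad d\triangleq\nu/R,\quad
\Omega_0\triangleq\{\omega\in\Omega:\omega_e=1\text{ for all }e\in E_1\}.
\]
An \emph{$e$-line} is a set of $R$ elements of $\Omega$ differing only in coordinate $e$; it is ordered by that coordinate. There are $d$ such lines. For $e\in E_2$ fix two distinct $e$-lines $L_e,L'_e\subset\Omega_0$. For $e\in E_1$ fix an $e$-line $L_e$ disjoint from $\Omega_0$.

Let $t=(t_\omega)_{\omega\in\Omega}$. Cut the restriction of $t$ to an $e$-line $L$ into consecutive segments of lengths $e_1,\ldots,e_K$. Read segment $x$ as the coefficients of a polynomial $\varphi_{e,L,x}(T)$ of degree less than $e_x$, and put
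\[
P_{e,x}(T)\triangleq T^{e_x}+\varphi_{e,L_e,x}(T).
\]

\begin{definition}
A \emph{core} $a$ over a field consists of a type $x$, a scalar \emph{indicator} $\beta$, and, for each $e\in E(x)$, a vector $\alpha_e=(\alpha_{e,L})$ indexed by the $d-1$ $e$-lines $L\ne L_e$. We put $\alpha_{e,L_e}\triangleq\beta^{e_x}$ and
\[
C_e(a)\triangleq\{t:\varphi_{e,L,x}(\beta)=\alpha_{e,L}\text{ for all $e$-lines }L\},\qquad
C(a)\triangleq\bigcup_{e\in E(x)}C_e(a).
\]
\end{definition}

The set $C_e(a)$ is an affine subspace of codimension $d$. Its equation for $L_e$ is $P_{e,x}(\beta)=0$.

Call a tuple $\ab=(a_1,\ldots,a_R)$ of cores \emph{proper} if its cores of equal type have distinct indicators. We attach the subscript $j$ to the data of $a_j$. If $\ab$ is proper of profile $e$, Lagrange interpolation shows that the $C_e(a_j)$ meet in exactly one point $t(\ab)$. At this point
\begin{equation}\label{eq:P}
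P_{e,x}(T)=\prod_{j:\,x_j=x}(T+\beta_j).
\end{equation}
Hence $e$ and $t(\ab)$ determine the unordered set of triples $(x_j,\beta_j,\alpha_{j,e})$.

\subsection{Polynomials vanishing on the subspaces}
A space of polynomials over $\F_2$ and its span over an extension field are denoted by the same letter.

\begin{lemma}\label{lem:F0}
There are a finite-dimensional space $\Fc_0\subset\F_2[t]$ containing $1$ and all $t_\omega$ and, for each list of $R$ types, a nonzero polynomial $Q$ over $\F_2$ in the $\beta_j$ and the entries of the $\alpha_{j,e}$, with the following property. If a tuple $\ab$ over $\F_q$ has profile $e$ and $Q(\ab)\ne0$, then:

\emph{(i)} its indicators are distinct, and $t(\ab)\notin C_{e'}(a_j)$ for all $j$ and all $e'\in E(x_j)\setminus\{e\}$;

\emph{(ii)} every $f\in\Fc_0$ vanishing at $t(\ab)$ equals $f_1+\cdots+f_R$, where $f_j\in\Fc_0$ vanishes on $C(a_j)$.
\end{lemma}

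We call the tuples with $Q(\ab)\ne0$ \emph{generic}.

\begin{proof}
Fix the types. Regard the $\beta_j$ and the entries of all $\alpha_{j,e}$ as independent indeterminates. Let $\Bbbk$ be the field they generate over $\F_2$. We work over its algebraic closure.

\textbf{(1)} \emph{If $i\ne j$ and $e'\ne e''$, then $C_{e'}(a_i)\cap C_{e''}(a_j)=\emptyset$.} Fixing all coordinates except $e',e''$ partitions $\Omega$ into $R^{\#E-2}\ge3$ planes. Choose one containing neither $L_{e'}$ nor $L_{e''}$. On it, $t$ is an $R\times R$ matrix $B$. A common point would satisfy $v^{tr}B=\alpha^{tr}$ and $Bv'=\alpha'$. Here $v,v'$ are nonzero vectors depending only on $\beta_i,\beta_j$, and the entries of $\alpha,\alpha'$ are $2R$ distinct indeterminates. This is impossible, since
\begin{equation}\label{eq:disjoint}
\alpha^{tr}v'+v^{tr}\alpha'\ne0.
\end{equation}

\textbf{(2)} \emph{The intersection of the $C(a_j)$ is the reduced point $t(\ab)$.} By (1), a common point lies in all the $C_{e'}(a_j)$ for a single $e'$, and in no other component of any $C(a_j)$. The indicators of type $x$ are distinct roots of $P_{e',x}$, so $e_x\le e'_x$ for all $x$. Hence $e'=e$. The $\nu$ linear equations of the $C_e(a_j)$ are independent, which proves the claim.

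\textbf{(3)} \emph{A compactification with no further common point.} For $e'\in E$ consider the Chow form
\[
\Phi_{e'}(t;\xi)\triangleq\prod_{x}\ \prod_{\beta:\,P_{e',x}(\beta)=0}
\Bigl(\xi_0+\beta\,\xi_{L_{e'}}+\sum_{L\ne L_{e'}}\varphi_{e',L,x}(\beta)\,\xi_L\Bigr),
\]
where $L$ runs over $e'$-lines and roots are counted with multiplicity. By symmetry in the roots, its coefficients lie in $\F_2[t]$. The coefficient of $\xi_0^R$ is 1. Let $X$ be the closure of the image of
\[
t\mapsto\bigl([1:t],\,([\Phi_{e'}(t;\cdot)])_{e'\in E}\bigr)
\]
in a product of projective spaces. It contains the affine $t$-space as a dense open subset. The complement $\partial X$ is defined over $\F_2$ and has dimension at most $\nu-1$.

Suppose that a point of $\partial X$ lies in the closure of every $C(a_j)$. Its coordinate ratios generate a field $\Bbbk_0$ of transcendence degree at most $\nu-1$ over $\F_2$. For each $j$, the point lies in the closure of some $C_{e'}(a_j)$, with $e'$ depending on $j$. On that subspace, and therefore on its closure, $\Phi_{e'}$ is divisible by
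\[
\xi_0+\beta_j\xi_{L_{e'}}+\sum_{L\ne L_{e'}}\alpha_{j,e',L}\,\xi_L .
\]
So this is a factor of a nonzero form over $\Bbbk_0$, and its $d$ nonconstant coefficients are algebraic over $\Bbbk_0$. Taking all $j$, we find $Rd=\nu$ independent indeterminates algebraic over $\Bbbk_0$, a contradiction.

\textbf{(4)} Let $\Gc$ be the product of $\operatorname{span}\{1,t_\omega:\omega\in\Omega\}$ and of the spans of the coefficients of the forms $\Phi_{e'}$. In the Segre embedding, the degree $k$ part of the homogeneous coordinate ring of $X$ is $\Gc^k$. By (2) and (3), the sum of the ideals of the closures of the $C(a_j)$ defines one reduced point. The quotient by this sum has Hilbert polynomial 1, so its degree $k$ part is one-dimensional for all large $k$. This is (ii) for $\Fc_0\triangleq\Gc^k$. We choose one $k$ for all lists of types.

Each $C_{e'}(a_j)$ has an affine parametrization whose coefficients are polynomials over $\F_2$ in the indeterminates: solve each equation for the constant term of $\varphi_{e',L,x_j}$. Thus vanishing on $C(a_j)$ is a linear condition over $\Bbbk$ and is preserved by specialization. For each $f$ in an $\F_2$-basis of $\Fc_0$, fix a decomposition of $f+f(t(\ab))$ over $\Bbbk$ as in (ii). Let $Q$ be the product of all denominators that occur, of the $\beta_i+\beta_j$ with $i<j$, and of the polynomials \eqref{eq:disjoint}. Then (i) and (ii) hold whenever $Q\ne0$.
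\end{proof}

\subsection{The choice of cores}
Write the additive group of $\F_q$ as $\Lambda\oplus\Lambda'$ with $\#\Lambda=2^s$. Give the profiles $e\in E_2$ distinct labels $\lambda_e\in\Lambda$. A \emph{labelled core} of type $x$ carries, in addition, its own label $\lambda_e\in\Lambda$ for each $e\in E_1$ with leading type $x$. For a proper tuple $\ab$ of profile $e$, define $\lambda(\ab)$ as the label of $e$ if $e\in E_2$, and as the label $\lambda_e$ of the core of leading type if $e\in E_1$.

Tuples with a repeated type give only points at which the polynomials \eqref{eq:P} split. In the next lemma, the tuples with distinct types fill the resulting gaps.

\begin{lemma}\label{lem:cores}
There is an indexed family $\Ac$ of $(\theta+O(1/q))q^d$ labelled cores over $\F_q$ such that all but $O(q^{\nu-1})$ pairs in $\Lambda\times\F_q^\Omega$ equal $(\lambda(\ab),t(\ab))$ for some generic tuple $\ab$ from $\Ac$.
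\end{lemma}

\begin{proof}
Fix $S\subseteq\F_q$ with $\#S=\lceil\gamma q\rceil$. Put $b_1=\#S\cdot q^{d-2}$ and $b_x=q^{d-1}$ for $x\ge2$. We take $b_x$ cores for each type $x$ and each indicator $\beta\in\F_q$, so $\#\Ac$ is as stated.

For each $e\in E(x)$ we specify below a set $B_{e,x}$ of $b_x$ values of $\alpha_e$, or of $(\lambda_e,\alpha_e)$ if $x$ is the leading type of $e\in E_1$. These values are distributed bijectively among the $b_x$ cores with given $x,\beta$. The bijections are uniformly random, and independent for all triples $(e,x,\beta)$.

Let $e\in E_2$. Take $B_{e,x}=\F_q^{d-1}$ for $x\ge2$, and $B_{e,1}=\{\alpha_e:\alpha_{e,L'_e}\in S\}$. The unordered proper tuples of profile $e$ correspond bijectively to the points $t$ such that each $P_{e,x}$ has $e_x$ distinct roots in $\F_q$, and $\varphi_{e,L'_e,1}$ maps the roots of $P_{e,1}$ into $S$. These conditions involve only coordinates in $\Omega_0$. So the pairs $(\lambda,t)$ that come from no profile in $E_2$ form a set
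\[
\Hc\times\F_q^{\Omega\setminus\Omega_0},\qquad \Hc\subseteq\Lambda\times\F_q^{\Omega_0}.
\]

Let $e\in E_1$ have leading type $x$. For its other types $x'$, which are at least 2, take $B_{e,x'}=\F_q^{d-1}$. The point $t(\ab)$ now simply lists the indicators and the entries of the $\alpha_{j,e}$. The vector $\alpha_e$ of the leading core occupies the positions $\omega\notin L_e$ with $\omega_e=1$, and these include $\Omega_0$. Take
\[
B_{e,x}=\Hc_e\times\F_q^{\,d-1-\#\Omega_0},\qquad
\Hc_e\subseteq\Lambda\times\F_q^{\Omega_0},\quad\#\Hc_e=b_xq^{\#\Omega_0-d+1}.
\]
The unordered tuples of profile $e$ then correspond bijectively to $\Hc_e\times\F_q^{\Omega\setminus\Omega_0}$.

The total number of unordered proper tuples is $(\theta q^d)^R/R!+O(q^{\nu-1})=2^sq^\nu+O(q^{\nu-1})$. Therefore
\[
\sum_{e\in E_1}\#\Hc_e=\#\Hc+O(q^{\#\Omega_0-1}).
\]
Choose the sets $\Hc_e$ in turn, each containing as many unused elements of $\Hc$ as possible. Then proper tuples give all but $O(q^{\nu-1})$ pairs $(\lambda,t)$, whatever the random bijections are.

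It remains to discard the tuples that are not generic. Only $O(q^{\nu-1})$ tuples have a repeated indicator. In a tuple with distinct indicators the vectors $\alpha_{j,e}$ are independent, and each takes any given value with probability at most $2^s/b_{x_j}=O(q^{1-d})$. Their joint distribution is thus at most a constant times the uniform one. Summing over the indicators and applying the Schwartz--Zippel lemma to $Q$, we find that the expected number of tuples with $Q=0$ is $O(q^{\nu-1})$. Fix bijections for which this bound holds.
\end{proof}

\section{Nodes and a space of polynomials of bounded dimension}\label{sec:nodes}
The polynomials of $\Fc_0$ are not affine in $t$. We now add variables whose values can be computed from a sum of $R$ vectors, and use them to remove the nonlinear terms in $t$.

A \emph{node} $p$ consists of a member of $\Ac$, a row vector $\rho\in\F_q^R$, and a list of \emph{masks}. It has a \emph{share} $z_p$ in an $\F_q$-space $\Zc$ of bounded dimension. The masks and the components of the share are introduced in Steps 0--3 below. Masking summands in this way is a standard idea in secure computation; compare the additive randomized encodings of \cite{HIKR}. We use no result from that area.

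\subsection{The variables $y$}
Consider nodes $p_1,\ldots,p_R$ with cores $\ab$, and put $u_j\triangleq(1,\beta_j,\ldots,\beta_j^{R-1})^{tr}$. Let $U$ be the matrix with columns $u_j$, and let $\boldsymbol\rho$ be the matrix with rows $\rho_j$.

\medskip\textbf{Step 0.} The first component of the share of $p_j$ is $u_j\rho_j$. The tuple of nodes is \emph{regular} if $\sum_ju_j\rho_j=U\boldsymbol\rho$ is invertible. In that case the indicators are distinct, and we put $G\triangleq(U\boldsymbol\rho)^{-1}$, $t\triangleq t(\ab)$, $\lambda\triangleq\lambda(\ab)$. We have
\begin{equation}\label{eq:dual}
\rho_jGu_j=1,\qquad\rho_jGu_i=0\quad(i\ne j).
\end{equation}
So $\rho_jG$ is the coefficient vector of $\prod_{i\ne j}(T+\beta_i)/(\beta_j+\beta_i)$. The entries of $G$ are our first variables. The identities below are between values on regular tuples.

\medskip\textbf{Transmission of a sum.} Let $\Pc$ be a space, of bounded dimension, of polynomials in the variables already introduced. Let $\tau=\sum_j\tau_j$, where $\tau_j\in\Pc$ depends only on the data of $p_j$ introduced so far. To \emph{transmit} $\tau$, give $p_j$ a mask $\kappa_j$, an arbitrary row vector in $\Pc^R$, and append
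\[
\tau_jI+u_j\kappa_j\in\Pc^{R\times R}
\]
to its share; here $I$ is the identity matrix. Evaluate the sum of these components at the earlier variables and multiply it on the left by $G$. The entries of the resulting matrix $Y$ are new variables. By \eqref{eq:dual},
\begin{equation}\label{eq:row}
\rho_jY=\tau\rho_jG+\kappa_j,\qquad\tau=(\rho_jY+\kappa_j)u_j.
\end{equation}

\medskip\textbf{Step 1.} With $\Pc=\F_q$, transmit all entries of
\[
M_0\triangleq\sum_j\beta_ju_j\rho_j,\qquad M_x\triangleq\sum_{j:\,x_j=x}u_j\rho_j\quad(x\in[K]).
\]
Say that a quantity is \emph{known} to $p_j$ if, on all regular tuples containing $p_j$, it is given by one polynomial of bounded degree in the variables of Steps 0 and 1. The coefficients may depend only on the data of $p_j$ introduced so far. By \eqref{eq:row}, $M_0$ and all $M_x$ are known to every node.

The matrices $GM_0,GM_x$ are simultaneously diagonalized by $\boldsymbol\rho$. On a tuple of profile $e$ this gives
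\[
\det\Bigl(\sum_{x\in[K]}\xi_xGM_x\Bigr)=\prod_x\xi_x^{e_x},\qquad
\det(TI+GM_xGM_0)=T^{R-e_x}P_{e,x}(T).
\]
By the first identity, the function equal to 1 on tuples of profile $e$ and to 0 on the others is known to every node. So, to show that a quantity is known, we may use a separate formula for each profile. By the second identity, the coefficients of the polynomials \eqref{eq:P} are known. The Lagrange polynomial of $\beta_j$ among the indicators of type $x_j$ equals
\[
(\rho_jG)_R\cdot\frac{P_{e,x_j}(T)}{T+\beta_j}\prod_{x\ne x_j}P_{e,x}(\beta_j),
\]
where $(\rho_jG)_R$ is the last entry of $\rho_jG$. Its coefficients are therefore known to $p_j$. The polynomial $\varphi_{e,L,x}$ is the sum, over the nodes of type $x$, of these polynomials multiplied by $\alpha_{j,e,L}$. Hence
\begin{equation}\label{eq:sums}
t_\omega=\sum_j\tau_{p_j,\omega},\qquad\lambda=\sum_j\vartheta_{p_j},
\end{equation}
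where $\tau_{p,\omega}$ and $\vartheta_p$ are polynomials of bounded degree depending only on $p$. For the second formula, if $e\in E_1$, the leading node contributes its label and the others contribute 0. If $e\in E_2$, then $p_j$ contributes $\lambda_e(Gu_j\rho_j)_{11}$; these contributions sum to $\lambda_e$.

Fix a power of two $h\ge4$, independent of $q$, such that all these degrees are at most $h/4$.

\medskip\textbf{Step 2.} Transmit every $t_\omega$ by \eqref{eq:sums}. Here $\Pc$ consists of all polynomials of degree at most $h/4$ in the variables of Steps 0 and 1.

Let $y$ be the list of all variables of Steps 0--2. Give weight 1 to those of Steps 0 and 1, and weight $h$ to those of Step 2. The \emph{weight} of a polynomial is its weighted degree. By \eqref{eq:row}, each node $p_j$ has polynomials $t^{(j)}_\omega(y)$ of weight at most $h$ such that
\begin{equation}\label{eq:know}
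t=t^{(j)}(y)\quad\text{on every regular tuple containing }p_j.
\end{equation}

For a node $p$, let $I_p$ be the ideal of polynomials vanishing on all regular tuples containing $p$. Write $I_j$ for $I_{p_j}$. The polynomials are in $t$, $y$, and later also the variables of Step 3. For a regular tuple, $\sigma$ denotes the list of values of all these variables.

Call a finite-dimensional space $\Fc\ni1$ of polynomials \emph{good} if, for every regular tuple with generic cores,
\[
f+f(\sigma)\in\sum_{j=1}^R(\Fc\cap I_j)\quad\text{for all }f\in\Fc.
\]

\begin{lemma}\label{lem:good}
There is a good space $\Fc\subset\F_2[y,t]$, independent of $q$, that contains all the variables $y$ and $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:F0}(ii), $\Fc_0$ is good. Products of good spaces are good. List the columns of $G$ and of the matrices $Y$ in the order of their introduction. Fix a regular tuple with generic cores, of profile $e$. We claim that for every column $\yb$ and every $j$ there are polynomials $g_j,g'_j$ of bounded degree, in $t$ and the earlier columns, with
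\begin{equation}\label{eq:local}
g_j\,\rho_j\yb+g'_j\in I_j,\qquad g_j(\sigma)\ne0.
\end{equation}

By Lemma \ref{lem:F0}(i), some product of fewer than $\#E$ affine forms in $t$ vanishes on all $C_{e'}(a_j)$ with $e'\ne e$, but not at $\sigma$. We may multiply by this product, so it suffices to find relations valid on tuples of profile $e$. On those tuples put $P\triangleq\prod_xP_{e,x}$.

For Step 0, the vector $P'(\beta_j)\rho_jG$ lists the coefficients of the quotient of $P(T)$ by $T+\beta_j$, and $P'(\beta_j)\ne0$.

For Step 1, each of $M_0G,M_xG$ is a diagonal matrix conjugated by $U$. After multiplication by the discriminant $(\det U)^2$, its entries are polynomials in the indicators, symmetric within each type. By \eqref{eq:P}, they and the discriminant are polynomials in $t$. Thus $(\det U)^2(\det G)\tau$ is a polynomial in $t,G$ for every $\tau$ transmitted in Step 1. Multiply the first relation in \eqref{eq:row} by $(\det U)^2\det G$.

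For Step 2, that relation already has the required form, with $\tau=t_\omega$. This proves the claim.

Suppose now that a good space contains $t$ and the columns preceding $\yb$. A bounded power $\Fc'$ of it contains all $g_j,g'_j$, for every tuple. Any $f\in\Fc'$ can be written as $\zeta g_j+\sum_if_i$, with $\zeta=f(\sigma)/g_j(\sigma)$ and $f_i\in\Fc'\cap I_i$. Then
\[
f\rho_j\yb=\zeta g'_j+\zeta(g_j\rho_j\yb+g'_j)+\sum_if_i\,\rho_j\yb.
\]
The forms $\rho_j\yb$ span the entries of $\yb$. So the product of $\Fc'$ with the span of 1 and these entries is good. Induction on the columns completes the proof.
\end{proof}

\subsection{The variables $Z$ and the space $W$}
Let $\delta\ge1$ bound the total degree in $t$, and let $h_1$ bound the weight in $y$, of the polynomials in $\Fc$. Fix a power of two
\begin{equation}\label{eq:N}
N\ge4(h_1+\delta h).
\end{equation}
For a variable $\eta$ in $y$ of weight $w$, put $\eta^*\triangleq\eta^{N/w}$; this monomial has weight $N$. A superscript $[k]$ denotes the entrywise $k$th power. When $k$ is a power of two, this operation respects sums and products of matrices.

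\medskip\textbf{Step 3.} Take $\omega\in\Omega$ and a column $\yb$ of $G$ or of a matrix $Y$. Let $w$ be the weight of its entries, and put $k=N/w$. There are columns $\pi_j$ of polynomials in $y$, of weight at most $N/2$ and depending only on the data of $p_j$ introduced so far, such that
\[
G^{[k]}\sum_j\pi_j=\yb^{[k]}t_\omega.
\]
Indeed, if $\yb$ is a column of $G$, take the corresponding unit vector multiplied by $\tau_{p_j,\omega}$. Otherwise $\yb=G\sum_jv_j$, where $v_j$ is a column of the share of $p_j$; take $\pi_j=v_j^{[k]}t_\omega^{(j)}$. The entries of $v_j$ are constants in Step 1 and have weight at most $h/4$ in Step 2. So $\pi_j$ has weight at most $N/4+h\le N/2$.

Give $p_j$ a new mask $\kappa_j$, an arbitrary polynomial in $y$ of weight at most $N/2$, and append $\pi_j+u_j^{[k]}\kappa_j$ to its share. Evaluate the sum of these components at $y$ and multiply by $G^{[k]}$. This gives a column $\Zb$ of new variables $Z_{\eta,\omega}$, one for each entry $\eta$ of $\yb$. By \eqref{eq:dual},
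\begin{equation}\label{eq:Z}
\rho_j^{[k]}\bigl(\Zb+\yb^{[k]}t_\omega\bigr)+\kappa_j\in I_j.
\end{equation}
Thus $Z_{\eta,\omega}$ will replace $\eta^*t_\omega$, up to terms of weight at most $N/2$.

This completes the definition of nodes, of their shares, and of the space $\Zc$ of all lists of components. Every core gives $(\#\Zc)^{1/R}$ nodes. For a regular tuple, the values of $y$ and $Z$ depend only on $z=\sum_jz_{p_j}$.

\begin{lemma}\label{lem:shares}
For any $R$ cores with distinct indicators and any $z\in\Zc$, there is exactly one tuple of nodes with these cores and with $\sum_jz_{p_j}=z$.
\end{lemma}

\begin{proof}
The matrices $U$ and $U^{[k]}$ are invertible. So the first component of $z$ determines the $\rho_j$. Once the earlier data are fixed, each later component determines the corresponding masks.
\end{proof}

Give every $Z_{\eta,\omega}$ weight $N+h$. Let $\Yc_k$ and $\Qc_k$ be the spaces of polynomials of weight at most $k$, in $y$ and in $(y,Z)$ respectively. We introduce the notations
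\[
J_{\eta,\omega}\triangleq Z_{\eta,\omega}+\eta^*t_\omega,\qquad
\widehat f_\eta\triangleq(\eta^*)^\delta f(y,Z_\eta/\eta^*)\quad(f\in\Fc),
\]
where $Z_\eta=(Z_{\eta,\omega})_{\omega\in\Omega}$. Each $\widehat f_\eta$ is a polynomial in $y,Z$; let $\widehat\Fc_\eta$ be the space of these polynomials. Let $n_y$ be the number of variables in $y$. Put $D\triangleq(\delta n_y+1)N$, $H\triangleq D+\delta N$, and
\begin{equation}\label{eq:W}
W\triangleq\Qc_H+\sum_\eta\widehat\Fc_\eta\,\Yc_D+\sum_{\eta,\omega}J_{\eta,\omega}\,\Qc_{H-N/2}+\sum_\omega t_\omega\Yc_D,
\qquad V_p\triangleq W\cap I_p.
\end{equation}
The space $W$ contains 1 and all $t_\omega$, its elements are affine in $t$, and its dimension does not depend on $q$.

\begin{theorem}\label{th:W}
For every regular tuple of nodes with generic cores,
\[
V_{p_1}+\cdots+V_{p_R}=\{f\in W:f(\sigma)=0\}.
\]
\end{theorem}

\begin{proof}
Write $\equiv$ for congruence in $W$ modulo the left side. That side vanishes at $\sigma$, so it suffices to show that every element of $W$ is congruent to a constant.

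\textbf{(1)} \emph{If $g\in\Qc_k$ and $k\le H-N/2$, then $J_{\eta,\omega}g$ is congruent to an element of $\Qc_{k+N/2}$.} The product of \eqref{eq:Z} with $g$ lies in $V_{p_j}$. The $R$ row vectors occurring in \eqref{eq:Z} are independent, so a linear combination of these products isolates $J_{\eta,\omega}g$.

\textbf{(2)} \emph{If $k\le H$, every element of $\Qc_k$ is congruent to an element of $\Yc_k$.} Replace $t_\omega$ by $t_\omega^{(j)}$ in \eqref{eq:Z}. By \eqref{eq:know}, the result lies in $I_j\cap\Qc_{N+h}$. For a monomial $Z_{\eta,\omega}g\in\Qc_k$, multiply these relations by $g$ and combine them as in (1). This lowers the degree in $Z$ and stays within $\Qc_k$. Repeat.

\textbf{(3)} \emph{If $f\in\Fc$, $g\in\Yc_k$, and $k\le D$, then $\widehat f_\eta g$ is congruent to an element of $\Yc_{k+\delta N}$.} This is clear for constant $f$. Since $\Fc$ is good, we may therefore assume that $f\in I_j$ for some $j$.

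The polynomial $\widehat f_\eta$ is a form of degree $\delta$ in $(\eta^*,Z_\eta)$ with coefficients in $\Yc_{h_1}$. Substituting $\eta^*t$ for $Z_\eta$ turns it into $(\eta^*)^\delta f$. Making this substitution one factor at a time, we obtain
\[
\widehat f_\eta=(\eta^*)^\delta f+\sum_\omega J_{\eta,\omega}\,g_\omega,
\]
where each $g_\omega$ is a form of degree $\delta-1$ in $(\eta^*,Z_\eta,\eta^*t)$ with coefficients in $\Yc_{h_1}$. Let $g'_\omega$ be obtained from $g_\omega$ by replacing $t$ with $t^{(j)}(y)$. By \eqref{eq:N}, its weight is at most
\[
h_1+(\delta-1)(N+h)\le\delta N-N/2.
\]
Hence $(\widehat f_\eta+\sum_\omega J_{\eta,\omega}g'_\omega)g$ lies in $W$. By \eqref{eq:know} it also lies in $I_j$. So $\widehat f_\eta g\equiv\sum_\omega J_{\eta,\omega}g'_\omega g$, and we apply (1) and (2).

\textbf{(4)} For $g\in\Yc_D$ and every $j$, we have $t_\omega g\equiv t_\omega^{(j)}g\in\Yc_H$. Together with (1)--(3), this shows that every element of $W$ is congruent to an element of $\Yc_H$.

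\textbf{(5)} \emph{Every nonconstant monomial in $\Yc_H$ is congruent to a polynomial in $y$ of smaller weight.} First suppose that it has the form $(\eta^*)^\delta\eta g$, where $g$ is a monomial of weight $k$. Then $k\le D$, and the monomial equals $\widehat f_\eta g$ for $f=\eta\in\Fc$. By (3), its weight can be lowered to at most $k+\delta N$.

Otherwise its weight is at most $n_y\delta N=D-N$. Write it as $\eta g$. As $\Fc$ is good, there is a polynomial identity $\eta+\eta(\sigma)=\sum_jf_j(y,t)$ with $f_j\in\Fc\cap I_j$. Substitute $t=t^{(1)}(y)$, and write
\[
f_j(y,t^{(1)})=f_j(y,t^{(j)})+\sum_\omega\bigl(t^{(1)}_\omega+t^{(j)}_\omega\bigr)g_{j,\omega}(y),
\]
where $f_j(y,t^{(j)})$ and the $g_{j,\omega}$ have weight at most $h_1+\delta h\le N$. Multiply by $g$. The first term on the right then lies in $V_{p_j}$ by \eqref{eq:know}. The other terms are congruent to 0 by (4), since $g_{j,\omega}g\in\Yc_D$. Thus $\eta g\equiv\eta(\sigma)g$.

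Induction on the weight completes the proof.
\end{proof}

\section{The new starting matrices}\label{sec:start}
\begin{proof}[Proof of Theorem \ref{th:start}]
Put $b\triangleq(\nu+1)(\dim W-1)$ and
\[
\Wc\triangleq W^\Omega\times W\times\F_q^{(R-1)b}.
\]
Let $\overline\Wc$ be the quotient obtained by replacing the middle factor with $W/\Lambda'$, where $\Lambda'$ is viewed as a group of constant polynomials. The space of syndromes is $\Zc\times\overline\Wc$, regarded over $\F_2$.

Independently for each node $p$, choose a uniformly random $\F_q$-linear map
\[
\psi_p:\F_q^b\to V_p^\Omega\times V_p\times\F_q^{(R-1)b}.
\]
The columns of the matrix are the images in $\Zc\times\overline\Wc$ of
\begin{equation}\label{eq:columns}
\bigl(z_p,\ \psi_p(\xi)+(0,\vartheta_p,0)\bigr),\qquad p\text{ a node},~\xi\in\F_q^b,
\end{equation}
where $\vartheta_p\in W$ is as in \eqref{eq:sums}.

\textbf{(1)} \emph{The parameters.} Put $A\triangleq d+b+(\dim\Zc)/R$; this is an integer independent of $q$. The number of syndromes is
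\[
\#\Zc\cdot q^{(\nu+1)\dim W+(R-1)b}\cdot2^s/q=\#\Zc\cdot2^sq^{\nu+Rb}=2^sq^{RA}.
\]
The number of columns is $\#\Ac\cdot(\#\Zc)^{1/R}q^b=(\theta+O(1/q))q^A$. Since $\theta^R=R!\,2^s$, these are the required values of $2^{r_0}$ and $n_0$.

\textbf{(2)} \emph{The sum of $R$ blocks.} Fix a regular tuple with generic cores. Let $\Wc_\sigma\subset\Wc$ consist of the vectors whose $\nu+1$ polynomial components vanish at $\sigma$. It has dimension $Rb$. We claim that
\begin{equation}\label{eq:psi}
(\xi_1,\ldots,\xi_R)\mapsto\sum_j\psi_{p_j}(\xi_j)
\end{equation}
is a bijection onto $\Wc_\sigma$ with probability $1-O(1/q)$.

By Theorem \ref{th:W}, the $b$-dimensional polynomial part of $\Wc_\sigma$ is the sum of the spaces $V_{p_j}^\Omega\times V_{p_j}$. Choose a basis of it consisting of $k_j$ vectors from the $j$th space, where $\sum_jk_j=b$. Since $\sum_j(b-k_j)=(R-1)b$, we can split a basis of $\F_q^{(R-1)b}$ into groups of sizes $b-k_j$. This gives one choice of the $\psi_{p_j}$ for which \eqref{eq:psi} is bijective. The determinant of \eqref{eq:psi} is therefore a nonzero polynomial of degree $Rb$ in the entries of the maps. The claim follows from the Schwartz--Zippel lemma.

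\textbf{(3)} \emph{Covering.} Take a uniformly random syndrome $(z,w,w_0+\Lambda',v)$, independently of the maps $\psi_p$. With probability $1-O(1/q)$, the first component of $z$ is invertible. Condition on such a $z$; it determines the values of $y$ and $Z$.

The equations $w_\omega(y,Z,t)=0$, $\omega\in\Omega$, form a system of $\nu$ affine equations in the $\nu$ unknowns $t$. Its coefficients are independent and uniform, because $W$ contains 1 and all $t_\omega$. So the system is nonsingular with probability $1-O(1/q)$, and in that case its solution $t$ is uniform. Let $\lambda\in\Lambda$ represent $w_0(y,Z,t)$ modulo $\Lambda'$. The pair $(\lambda,t)$ is then uniform in $\Lambda\times\F_q^\Omega$.

By Lemma \ref{lem:cores}, with probability $1-O(1/q)$ this pair equals $(\lambda(\ab),t(\ab))$ for a generic tuple $\ab$; we fix one such tuple for each pair in advance. Lemma \ref{lem:shares} gives nodes $p_1,\ldots,p_R$ with these cores and with share sum $z$. They form a regular tuple with $\sigma=(y,Z,t)$. Choose the representative $w_0$ so that $w_0(\sigma)=\lambda$. By \eqref{eq:sums},
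\[
\Bigl(w,\ w_0+\sum_j\vartheta_{p_j},\ v\Bigr)\in\Wc_\sigma.
\]
The nodes were chosen without reference to the maps $\psi_p$. So, by (2), with probability $1-O(1/q)$ the syndrome is a sum of $R$ columns \eqref{eq:columns}, one from each of the distinct nodes $p_j$.

The expected fraction of uncovered syndromes is thus $O(1/q)=O(2^{-m})$, and some choice of the maps attains this bound.
\end{proof}

\section{Conclusions and open problems}
For every fixed $R\ge2$, the length function $\ell_2(r,R)$ agrees with the sphere-covering bound up to a relative error exponentially small in $r$. For large $r$ this improves all three families of \cite{DMP}, with no restriction on $r$ modulo $R$. It also strengthens the equality $f(R)=1$ of \cite{KK,AOC} and the estimate \eqref{eq:known}.

\textbf{Open problems.}

$\bullet$ To find the best exponent in Corollary \ref{cor:density}, even for $R=2$, and to decide whether $c'$ can be chosen independently of $R$.

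$\bullet$ To obtain an exponentially small relative error for linear codes over $\F_q$, $q>2$.

$\bullet$ To make the construction explicit and useful for moderate codimensions.

\end{document}
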